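\documentclass[aps,prl,onecolumn]{revtex4-2}
\usepackage{amsmath}
\begin{document}
\title{Thermal Limits on Two-Site Coherence in Water: Exact Bounds on the Proton Momentum Distribution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Neutron Compton scattering from supercritical water has been interpreted as showing a proton that is coherent over two sites about 0.3~\AA\ apart. That interpretation rests on a one-particle ground state, whose many-body meaning was left open. We derive bounds on the momentum distribution that hold in thermal equilibrium for every many-body potential. Interference over a distance $d$ has amplitude at most $\exp(-\mu kTd^2/2\hbar^2)$, where $\mu$ is the reduced mass, and we construct systems that come arbitrarily close to this limit. A second bound shows that the tunnel splitting of the effective one-particle potential limits the coherence of the full many-body system. The states fitted at 673~K for bulk water and for water in C$_{60}$ cannot exist above about 460~K and 610~K. Any system with the reported bimodal densities has an interference amplitude below 0.31 and 0.36 respectively, where the fits require more than 0.51.
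\end{abstract}

\maketitle
\noindent PACS numbers: 61.12.Ex, 05.30.-d, 82.30.Rs
\medskip

Neutron Compton scattering measures the momentum distribution of the protons in a sample, and the result is commonly read as the square of a single wave function. Reiter {\it et al.}~\cite{src} applied this reading to water at 400$^\circ$C and 750 bar, both in bulk and in the pores of a C$_{60}$ powder. They reported a second peak in the radial distribution, and fitted it with a wave function made of two Gaussians displaced along the bond. They regarded the corresponding double well as an effective description of a many-body phenomenon, perhaps cooperative tunnelling. Similar states have since been reported in confined water, where correlated proton motion has again been proposed as the cause~\cite{garb,nano}.

The evidence on the other side concerns particular samples or particular potentials. Later measurements on supercritical water have been described with molecular models~\cite{pant,andr}. Simulations of tunnelling in dense ice show no clear second peak, and in a one-dimensional double well the node of the distribution disappears on heating~\cite{mlc}. It has also been argued that coherence needs a tunnelling energy large compared with $kT$~\cite{rh}. These results leave open the possibility that some other interaction, or some collective state, produces the fitted distribution. Here we settle that question for all potentials at once. We find the largest interference amplitude that thermal equilibrium allows, and then a stronger limit that applies when the proton really occupies two sites. The fitted states are excluded.

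We measure momenta in inverse Angstroms and consider
\begin{equation}
H=-\sum_j\frac{\hbar^2}{2m_j}\nabla_j^2+V,\qquad \Gamma=e^{-\beta H}/Z,\qquad \beta=1/kT .
\end{equation}
Here $V$ is any real function of all the coordinates for which $H$ is defined as a sum of quadratic forms and $Z$ is finite at every temperature. Coulomb systems in a container are included, and the electrons may be among the particles. The one physical approximation is that the struck proton is treated as distinguishable from the other protons, as it is in path integral calculations~\cite{mlc,lin}. We write $E_1\le E_2\le\dots$ for the energies, $\Psi_i$ for the eigenstates and $w_i=e^{-\beta E_i}/Z$ for their weights.

Let $x$ be a coordinate of the proton such that, almost everywhere,
\begin{equation}
\sum_j|\nabla_jx|^2/m_j=1/\mu ,
\label{mu}
\end{equation}
and put $\lambda^2=\hbar^2/\mu kT$. Tracing $\Gamma$ over the remaining variables gives a density matrix $\gamma(x,x')$. The distribution $n(p)$ of the momentum conjugate to $x$, and its Fourier transform, are
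\begin{equation}
n(p)=\frac1{2\pi}\int\tilde n(s)e^{-ips}ds,\qquad \tilde n(s)=\int\gamma(x+s,x)\,dx .
\end{equation}
Thus $\tilde n(d)$ is the amplitude of the oscillation of period $2\pi/d$ that results from coherence over a distance $d$.

Three choices of $x$ are of interest. If $x$ is a Cartesian coordinate, $\mu$ is the proton mass and $n$ is the Compton profile in that direction. If $x$ is the distance to the nearest oxygen nucleus, $\mu$ is the O--H reduced mass and $n$ is the distribution along the bond, with all nuclei treated quantum mechanically. In that case we absorb the Jacobian into the wave function, which we set to zero outside the allowed range of $x$. Finally, one may clamp the heavy atoms, take $x$ along the local bond, and average over their configurations. The proofs below apply to such averages as well, since $\Gamma$ is then block diagonal with a Gibbs state in each block. For numerical values we use the reduced mass, which gives the weakest bounds. Then $\hbar^2/\mu=4.411$ meV\,\AA$^2$, and $\lambda^2=0.0760$ \AA$^2$ at 673 K.

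Our first result is that $n(p)$ extends to an entire function, and that for every real $\alpha$
\begin{equation}
\int_{-\infty}^{\infty}|n(p+i\alpha)|\,dp\;\le\;e^{\alpha^2\lambda^2/2}.
\label{main}
\end{equation}
The Maxwell distribution gives equality. By the triangle inequality the bound survives averaging over directions, so it also holds for the Compton profile of a powder or a liquid.

To prove it we use exponential weights, as in the work of Combes and Thomas and of Davies~\cite{dav}, and estimate the trace norm $\|\cdot\|_1$, the sum of the singular values. Suppose first that $x$ is bounded, and let $H_\alpha=e^{\alpha x}He^{-\alpha x}$. For any $u$,
\[
\nabla(e^{\alpha x}u^*)\cdot\nabla(e^{-\alpha x}u)=|\nabla u|^2-\alpha^2|\nabla x|^2|u|^2+\alpha\nabla x\cdot(u^*\nabla u-u\nabla u^*),
\]
and the last term is imaginary. The potential commutes with $x$. Hence Eq.~(\ref{mu}) gives, for normalized $u$,
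\begin{equation}
{\rm Re}\,\langle u|H_\alpha|u\rangle=\langle u|H|u\rangle-\eta,\qquad \eta=\hbar^2\alpha^2/2\mu .
\end{equation}
Now act on $K$ orthonormal vectors with $e^{\alpha x}e^{-\tau H}e^{-\alpha x}$, and let $G(\tau)$ be the matrix of their scalar products. They remain linearly independent, and have finite energy for $\tau>0$. If $e_1,\dots,e_K$ is an orthonormal basis of their span,
\begin{equation}
\frac{d}{d\tau}\ln\det G=-2\sum_{l=1}^K{\rm Re}\,\langle e_l|H_\alpha|e_l\rangle\le-2\sum_{l=1}^K(E_l-\eta),
\end{equation}
where the last step is the variational principle for the sum of the lowest $K$ energies. We integrate from $0$ to $\beta$ and maximize over the initial vectors. The maximum of $\det G(\beta)$ is $(\kappa_1\cdots\kappa_K)^2$, where $\kappa_1\ge\kappa_2\ge\dots$ are the singular values of $e^{\alpha x}e^{-\beta H}e^{-\alpha x}$. Therefore $\prod_{l\le K}\kappa_l\le\prod_{l\le K}e^{-\beta(E_l-\eta)}$ for every $K$. For positive decreasing sequences, inequalities between all the partial products imply the same inequalities between the partial sums~\cite{bhatia}. So $\sum_l\kappa_l\le e^{\beta\eta}Z$. A partial trace cannot increase the trace norm, and we obtain
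\begin{equation}
\|\gamma_\alpha\|_1\le e^{\alpha^2\lambda^2/2},\qquad \gamma_\alpha(x,x')=e^{\alpha(x-x')}\gamma(x,x').
\label{tn}
\end{equation}
If $x$ is unbounded we replace it in the exponent by $\max(-R,\min(x,R))$. This can only lower the left side of Eq.~(\ref{mu}), so the estimate is unchanged. It persists as $R\to\infty$, because the trace norm is lower semicontinuous.

The trace of $\gamma_\alpha$ with the translation by $s$ is $e^{\alpha s}\tilde n(s)$. Using Eq.~(\ref{tn}) with $\alpha=s/\lambda^2$,
\begin{equation}
|\tilde n(s)|\le e^{-s^2/2\lambda^2}.
\label{gauss}
\end{equation}
It follows that $n$ is entire, and that $n(p+i\alpha)$ is the diagonal of $\gamma_\alpha$ in the momentum representation. Write the singular value decomposition $\gamma_\alpha=\sum_l\kappa'_l|a_l\rangle\langle b_l|$. The Schwarz inequality gives $\int|\langle p|a_l\rangle\langle b_l|p\rangle|dp\le1$ for each term, and Eq.~(\ref{main}) follows from Eq.~(\ref{tn}). Lin {\it et al.}~\cite{lin} wrote $\tilde n$ as the free particle Gaussian times a factor due to the environment. Equation~(\ref{gauss}) says that this factor never exceeds one.

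Equation~(\ref{main}) also limits how sharp the minima of $n$ can be. Since $\int n(p+i\alpha)dp=1$, the integral of $|n(p+i\alpha)|-{\rm Re}\,n(p+i\alpha)$ is at most $e^{\alpha^2\lambda^2/2}-1$. This integrand is nonnegative, and equals $\alpha^2n'^2/2n+o(\alpha^2)$ wherever $n>0$. Dividing by $\alpha^2$ and using Fatou's lemma, we find for the Fisher information
\begin{equation}
I\equiv\int\frac{n'(p)^2}{n(p)}\,dp\le\lambda^2 .
\label{fisher}
\end{equation}
None of these bounds depends on the size of the system, and they pass to pointwise limits of $\tilde n$.

One might expect that only a free particle comes near the limit in Eq.~(\ref{gauss}), and that a distribution with real fringes stays well below it. This is not so. Let $\chi$ be any normalized sum of Gaussians of equal width with positive coefficients. Couple $x$ to a second coordinate $y$, of mass $m'$, through
\begin{equation}
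V=\frac{\hbar^2}{2m_r}\frac{\chi''(x-y)}{\chi(x-y)}+\frac12M\omega^2X^2 ,
\end{equation}
where $M=\mu+m'$, $m_r=\mu m'/M$ and $X$ is the center of mass. The two motions separate. The relative Hamiltonian is $1/m_r$ times a fixed confining operator whose ground state is $\chi$, so its thermal state tends to $\chi$ as $m'\to0$. (The small mass is only a convenience, since it can be absorbed by rescaling $y$.) The momentum conjugate to $x$ is the sum of the relative momentum and $\mu/M$ times the total momentum. The latter becomes Maxwellian as $\omega\to0$. In these limits
\begin{equation}
\tilde n(s)\longrightarrow e^{-s^2/2\lambda^2}\int\chi(y+s)\chi(y)\,dy .
\label{real}
\end{equation}
Take for $\chi$ a row of $N$ equal, narrow Gaussians with spacing $d$. Then $\tilde n$ tends to zero between the multiples of $d$, while $\tilde n(d)$ tends to $(1-1/N)e^{-d^2/2\lambda^2}$. So Eq.~(\ref{gauss}) gives the exact least upper bound on the fringe amplitude, at every distance and temperature.

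We now turn to the two-site model. Allowing for an arbitrary contrast $0\le c\le1$, its distribution along the bond is
\begin{equation}
n(p)=\frac{1+c\cos pd}{1+cg}\,\frac{e^{-p^2/2\sigma^2}}{\sqrt{2\pi}\,\sigma},\qquad g=e^{-\sigma^2d^2/2}.
\label{model}
\end{equation}
The fits of Ref.~\cite{src} have $c=1$, with $\sigma$ their $\sigma_z$~\cite{norm}. They correspond to the wave function
\begin{equation}
\psi=\sqrt{A}\,(L+R),\qquad L=e^{-\sigma^2(x+d/2)^2},\quad R=e^{-\sigma^2(x-d/2)^2},\quad A=\frac{\sigma\sqrt{2/\pi}}{2(1+g)} .
\label{psi}
\end{equation}
The Fourier transform of $\psi$ is real, so $I$ is four times the variance of $x$ in this state. Equation~(\ref{fisher}) then reads
\begin{equation}
I=\frac1{\sigma^2}+\frac{d^2}{1+g}\le\lambda^2,\qquad\mbox{that is,}\qquad T\le T_{\max}=\frac{\hbar^2}{\mu kI}.
\end{equation}
The values are given in Table~\ref{t1}. The bulk fit violates the bound by about eleven standard deviations, and the fit in C$_{60}$ by nearly three. Both central values of $T_{\max}$ lie below the critical temperature of water, 647 K.

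\begin{table}[h]
\caption{Thermal limits on the fitted distributions. The parameters $\sigma$ and $d$ are from Ref.~\cite{src}, measured at 673 K, where $I$ may not exceed 0.0760 \AA$^2$. Their errors are added linearly, since the covariance is not available.}
\label{t1}
\begin{tabular}{||c|c|c|c|c|c||}
\hline
Sample&$\sigma$ (\AA$^{-1}$)&$d$ (\AA)&$I$ (\AA$^2$)&$T_{\max}$ (K)&$c_*$\\
\hline
Bulk&$8.40\pm0.19$&$0.316\pm0.0045$&$0.1112\pm0.0032$&$460\pm13$&0.446\\
\hline
In C$_{60}$&$9.47\pm0.26$&$0.274\pm0.0043$&$0.0837\pm0.0027$&$611\pm20$&0.561\\
\hline
\end{tabular}
\end{table}

We can also find how much contrast is possible. Let $c_{\max}$ be the supremum of the values of $c$ for which Eq.~(\ref{model}) is an equilibrium distribution, or a limit of such distributions. For $\sigma\lambda>1$,
\begin{equation}
c_*\le c_{\max}\le2(1+g)\,c_*,\qquad c_*=\exp\left[-\frac{d^2}{2(\lambda^2-\sigma^{-2})}\right].
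\label{cmax}
\end{equation}
For the upper bound, note that Eq.~(\ref{model}) gives $\tilde n(s)\ge c\,e^{-\sigma^2(s-d)^2/2}/2(1+g)$, and use Eq.~(\ref{gauss}) at $s=d\lambda^2/(\lambda^2-\sigma^{-2})$. For the lower bound, take $\chi$ in Eq.~(\ref{real}) to be of the form (\ref{psi}), with parameters $\sigma'^2=\sigma^2-\lambda^{-2}$ and $d'=d\sigma^2/\sigma'^2$. Convolution with the Maxwell distribution changes $\sigma'$ to $\sigma$ and $d'$ to $d$. It multiplies the cosine by $\exp(-d'^2\sigma'^2/2\sigma^2\lambda^2)$, which is $c_*$.

If only $n(p)$ is specified, then, a moderate loss of contrast might be enough to restore consistency. But the claim of Ref.~\cite{src} is also a claim about position, namely that the density $\rho(x)=\gamma(x,x)$ is bimodal. This is much more restrictive. Let $f(x)$ be a real, bounded Lipschitz function with $\langle f\rangle=0$, and define $\Delta_f$ and $v\in[0,1)$ by
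\begin{equation}
\Delta_f=\frac{\hbar^2}{2\mu}\frac{\langle f'^2\rangle}{\langle f^2\rangle},\qquad v\,{\rm artanh}\,v=\frac{\Delta_f}{2kT}.
\label{v}
\end{equation}
The averages involve only $\rho$. Consider the one-particle potential that has $\sqrt\rho$ as its ground state, which is the potential constructed in Ref.~\cite{src}. In that potential $\Delta_f$ is the excitation energy of the trial state $f\sqrt\rho$, so its infimum over $f$ is the tunnel splitting. Our second result is that in the full many-body system, for any bounded operator $U$,
\begin{equation}
\big|{\rm Tr}\,([\Gamma,f]U)\big|\le v\,\big[\,2\langle f^2\rangle\langle U^\dagger U+UU^\dagger\rangle\big]^{1/2},
\qquad\mbox{and so}\qquad \|[\gamma,f]\|_1\le2v\sqrt{\langle f^2\rangle}.
\label{second}
\end{equation}

The proof uses the convexity argument of Falk and Bruch~\cite{fb}, applied to the spectral sum that appears in the quantum Fisher information~\cite{hauke}. The eigenvalue equation and Eq.~(\ref{mu}) give the sum rule
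\begin{equation}
\sum_j(E_j-E_i)|f_{ij}|^2=\langle f\Psi_i|H-E_i|f\Psi_i\rangle=\frac{\hbar^2}{2\mu}\langle\Psi_i|f'^2|\Psi_i\rangle .
\end{equation}
We multiply by $w_i$, sum over $i$, and symmetrize in $i$ and $j$. The double sum converges absolutely, because $f$ is bounded and the mean energy is finite. Put
\[
v_{ij}=\frac{|w_i-w_j|}{w_i+w_j}=\tanh\frac{\beta|E_i-E_j|}{2},\qquad P_{ij}=\frac{(w_i+w_j)|f_{ij}|^2}{2\langle f^2\rangle}.
\]
The $P_{ij}$ sum to one, and the sum rule becomes
\begin{equation}
\sum_{ij}P_{ij}\,v_{ij}\,{\rm artanh}\,v_{ij}=\Delta_f/2kT .
\end{equation}
Since $v\,{\rm artanh}\,v=v^2+v^4/3+\cdots$ is an increasing convex function of $v^2$, Jensen's inequality gives $\sum P_{ij}v_{ij}^2\le v^2$. Finally,
\[
\big|{\rm Tr}\,([\Gamma,f]U)\big|\le\sum_{ij}(w_i+w_j)v_{ij}|f_{ij}||U_{ji}|
\le\Big[2\langle f^2\rangle\sum_{ij}P_{ij}v_{ij}^2\Big]^{1/2}\Big[\sum_{ij}(w_i+w_j)|U_{ji}|^2\Big]^{1/2}.
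\]
This is the first part of Eq.~(\ref{second}). The second part follows by maximizing over operators of norm one that act on $x$ alone.

The factor $v$ in the first part cannot be improved. Take $U=F(p)$ and $f=x-\langle x\rangle$, cut off if necessary. The left side is $|\int nF'dp|$, and maximizing over $F$ gives $I\le4\langle f^2\rangle v^2$. For a harmonic oscillator $v=\tanh(\hbar\omega/2kT)$, and this is an equality at all temperatures. Thermal lower bounds on the variance of the momentum are known~\cite{zhu}. Since the variance is at least $1/I$, a bound on $I$ is stronger, and it is sensitive to the oscillations that matter here.

Equation~(\ref{second}) gives a minimum error for any analysis that uses a single wave function. If $|\psi|^2=\rho$, then $\psi$ is orthogonal to $f\psi$, and the commutator of $|\psi\rangle\langle\psi|$ with $f$ has trace norm $2\sqrt{\langle f^2\rangle}$. Let $\epsilon=\frac12\|\gamma-|\psi\rangle\langle\psi|\|_1$ be the trace distance between the true state and this pure state. The two commutators differ by at most $4\epsilon\max|f|$ in trace norm, so
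\begin{equation}
\epsilon\ge\frac{\sqrt{\langle f^2\rangle}}{\max|f|}\,\frac{1-v}{2}=\frac{\sqrt{\langle f^2\rangle}}{\max|f|}\,\frac1{1+e^{\Delta_f/vkT}} .
\label{eps}
\end{equation}
At low temperature $v\to1$, and the last factor is the thermal population of the upper level of a doublet with splitting $\Delta_f$. Cooperative motion therefore cannot raise the activation energy for loss of coherence above the one-particle tunnel splitting.

For the density $\rho=\psi^2$ of Eq.~(\ref{psi}) we choose $f=(R-L)/(R+L)=\tanh(\sigma^2xd)$. Then $\langle f^2\rangle=(1-g)/(1+g)$. Also $\rho=4Ag\,e^{-2\sigma^2x^2}\cosh^2(\sigma^2xd)$, so that
\[
\langle f'^2\rangle=4Ag\,\sigma^4d^2\int e^{-2\sigma^2x^2}{\rm sech}^2(\sigma^2xd)\,dx\le8Ag\,\sigma^2d ,
\]
and hence
\begin{equation}
\Delta_f\le\frac{2\hbar^2}{\mu}\sqrt{\frac2\pi}\;\frac{\sigma^3d\,g}{1-g}.
\label{split}
\end{equation}

To bound the fringe amplitude itself, let $b(x)=[f(x+d)-f(x)]/2$ for $-d\le x\le0$, and $b=0$ elsewhere. Note that $0\le b\le1$. Let $S$ translate the interval $[0,d]$ onto $[-d,0]$ and annihilate the rest of the line. The operator $U=e^{i\theta}S-e^{-i\theta}S^\dagger$ has norm one. For a suitable phase $\theta$, ${\rm Tr}([\gamma,f]U)=4|\int b(x)\gamma(x+d,x)dx|$, to which Eq.~(\ref{second}) applies. In the rest of $\tilde n(d)$ we use $|\gamma(x,x')|\le\psi(x)\psi(x')$, which holds because $\gamma$ is a positive operator. This gives
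\[
|\tilde n(d)|\le\frac v2\sqrt{\langle f^2\rangle}+\int(1-b)\,\psi(x)\psi(x+d)\,dx .
\]
The integrals are Gaussian. We have $\int\psi(x)\psi(x+d)dx=(1+2g+g^4)/2(1+g)$, which is the value of $\tilde n(d)$ in the fit. On $[-d,0]$ we have $b\,\psi(x)\psi(x+d)=A(1-g^4)L^2$. Therefore
\begin{equation}
|\tilde n(d)|\le\frac v2\sqrt{\frac{1-g}{1+g}}+\frac{1+2g+g^4-(1-g^4)\,{\rm erf}(\sigma d/\sqrt2)}{2(1+g)} .
\label{amp}
\end{equation}

Table~\ref{t2} lists the results. No system with the reported densities comes near the fitted amplitudes, whatever its interactions. The conclusion is not sensitive to the errors in the fits. Lowering both $\sigma$ and $d$ by three standard deviations raises the two bounds only to 0.39 and 0.45, while the fitted amplitude is always greater than one half.

\begin{table}[h]
\caption{Limits at 673 K for any many-body system with the densities of Ref.~\cite{src}, from Eqs.~(\ref{v}) and (\ref{eps})--(\ref{amp}).}
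\label{t2}
\begin{tabular}{||c|c|c|c|c|c||}
\hline
Sample&$\Delta_f$ (meV)&$v$&$\epsilon$&Allowed $\tilde n(d)$&Fitted $\tilde n(d)$\\
\hline
Bulk&$\le40.1$&$\le0.555$&$\ge0.216$&$\le0.302$&0.514\\
\hline
In C$_{60}$&$\le58.6$&$\le0.652$&$\ge0.168$&$\le0.353$&0.517\\
\hline
\end{tabular}
\end{table}

What is excluded is the state that was fitted. We have not refitted the spectra, and the bounds do not show that the spherically averaged data are wrong. Indeed, the three parameters of the model-free fit to the bulk data can be matched by two populations of protons in harmonic wells at 673~K~\cite{mix}. Partial coherence, within the limits above, also remains possible. We have determined $c_{\max}$ only to within a factor of about two, and we do not claim that Eq.~(\ref{amp}) is attained.

The same tests can be applied to the states reported in confined water~\cite{garb,nano}. At 300 K, $\lambda^2=0.171$ \AA$^2$, and Eq.~(\ref{fisher}) alone does not forbid a separation of 0.3 \AA. Equation~(\ref{amp}) is still restrictive there. For a density with the bulk parameters of Table~\ref{t1} it gives $\tilde n(d)\le0.41$.

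In conclusion, the temperature and the mass alone set an exact limit on the interference that can appear in a proton momentum distribution. When the density is bimodal, the effective one-particle potential sets a further limit that many-body effects cannot evade. The coherent two-site states proposed for supercritical water violate these limits, and so cannot be equilibrium states for any interaction.

\begin{thebibliography}{99}
\bibitem{norm}The normalization printed in Eq.~(4) of Ref.~\cite{src} has $e^{-2\sigma^2d^2}$ in place of $g$. Integrating its numerator gives $g$. With this reading, and the bulk transverse width $\sigma_x=5.70$ \AA$^{-1}$, the mean square momentum per direction is $\{2\sigma_x^2+\sigma^2[1-\sigma^2d^2g/(1+g)]\}/3=(6.36\ \mbox{\AA}^{-1})^2$. This agrees with the width 6.363 \AA$^{-1}$ of the model-free fit.
\bibitem{mix}The Hermite series of Ref.~\cite{src}, with width $\bar\sigma$, has the transform $e^{-u}\sum_na_n(-u)^n/n!$, where $u=\bar\sigma^2s^2/2$. A mixture of isotropic Gaussians with variances $\bar\sigma^2(1+\xi)$ therefore has $a_n=\langle\xi^n\rangle$. The bulk values $\bar\sigma=6.363$ \AA$^{-1}$, $a_2=0.271$ and $a_3=0.157$ are obtained with $\xi=0.885$ and $-0.306$, in the proportions 0.257 and 0.743. The widths, 8.74 and 5.30 \AA$^{-1}$, exceed the Maxwell width of 3.74 \AA$^{-1}$, so each belongs to a harmonic well at 673 K. This shows only that the three numbers do not require coherence. It is not offered as a model of water.
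\end{thebibliography}

\end{document}
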